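# Graded Pieces of Chow Groups and Hyperplane Sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth projective variety over a number field. A category of realizations containing Hodge structure and étale cohomology defines a filtration on the Chow groups of $X_{\mathbb C}$. M. Saito proved that a nonzero $r$-th graded piece is already nonzero over a field of transcendence degree $r-1$. For $r\ge 3$ he assumed the generalized Hodge conjecture and the coincidence of two filtrations. We give a short proof which is the same for every $r$. It assumes only the usual Hodge conjecture in codimension $r-1$, which is known for $r\le 2$.

## Introduction

Let $X$ be a smooth projective variety over a number field $k\subset\mathbb C$, and $\bar k$ the algebraic closure of $k$ in $\mathbb C$. A cycle on $X_{\mathbb C}$ spreads out to a cycle on $X\times S$ for some $\bar k$-variety $S$. Taking its class in a category of realizations $\mathcal M$, one obtains a decreasing filtration $F_{\mathcal M}$ on $\mathrm{CH}^p(X_{\mathbb C})_{\mathbb Q}$, see [10] and (1.4) below.

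Nori and Schoen [13] found nontrivial cycles in the Albanese kernel of certain surfaces over fields of transcendence degree one. Green, Griffiths and Paranjape [3] did the same for every surface over $\bar k$ with $p_g\neq0$. These results led M. Saito [11] to the following.

**0.1. Conjecture.** *Let $r\ge1$, and suppose $\mathrm{Gr}^r_{F_{\mathcal M}}\mathrm{CH}^p(X_{\mathbb C})_{\mathbb Q}\ne0$. Then some nonzero element of this group is the class of a cycle defined over a subfield of $\mathbb C$ of transcendence degree $r-1$.*

When the realizations contain mixed Hodge structure and étale cohomology with Galois action, Saito proved this for $r=1,2$. For $r\ge3$ he proved it assuming Grothendieck's generalized Hodge conjecture and the equality $F_{\mathcal M}=F_{\mathrm{MHS}}$, see [11, 0.3]. We prove

**0.2. Theorem.** *Let $\mathcal M$ contain mixed Hodge structure and étale cohomology with Galois action, and let $r\ge1$. If the Hodge conjecture holds in codimension $r-1$ for smooth projective varieties defined over $\bar k$, then (0.1) holds for $r$.*

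The hypothesis is trivial for $r=1$, is the Lefschetz $(1,1)$ theorem for $r=2$, and is a special case of the generalized Hodge conjecture for $r\geq3$. So (0.2) contains the whole of Saito's theorem, and the equality of filtrations is not needed.

As in [3] and [11], we restrict the cycle to a complete intersection $T\subset S$ of dimension $r-1$, chosen by the argument of Terasoma [15] and Serre [14]. To see that the cycle survives, Saito examines in turn its invariants in $\mathrm{Hom}$, $\mathrm{Ext}^1$ and higher $\mathrm{Ext}$. For the first he uses mixed sheaves on the base of a pencil, extends the coniveau part of a fiber to a variation of Hodge structure, and applies Zucker's theorem. We use instead one relative cohomology group and the irreducibility of vanishing cohomology. For the remaining invariants he gives separate arguments for $r=1$, $r=2$ and $r>2$. We treat them all at once by iterating an algebraic left inverse of the restriction to $T$. The sources of the individual ingredients are listed in (2.6).

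## 1. Negligible classes and the filtration

**1.1. Realizations.** We recall the formalism in which $F_{\mathcal M}$ is defined, see [4], [9], [10]. For each finite extension $k'\subset\bar k$ of $k$ there is a rigid abelian tensor category of realizations over $k'$. An object $H$ has an underlying graded-polarizable mixed Hodge structure $H_{\mathbb Q}$, a continuous action of $\mathrm{Gal}(\bar k/k')$ on $H_{\mathbb Q}\otimes\mathbb Q_l$, and possibly further structure. The functor $H\mapsto H_{\mathbb Q}$ is exact and faithful.

Since $F_{\mathcal M}$ is defined by a limit over fields of definition, we let $\mathcal M$ and $D^b\mathcal M$ denote the inductive limits over $k'$. Thus a morphism in $\mathcal M$ commutes with some open subgroup of $\mathrm{Gal}(\bar k/k)$. Varieties are equidimensional and defined over $\bar k$. We use the following standard properties.

(a) A smooth variety $S$ has a complex $K(S)\in D^b\mathcal M$ with cohomology $H^j(S)$. It is contravariant in $S$, and has Künneth isomorphisms, cup products and proper direct images. For $Z\subset S$ closed, the shifted cones $K_Z(S)$ of $K(S)\to K(S\setminus Z)$ and, for $Z$ smooth, $K(S,Z)$ of $K(S)\to K(Z)$ give the usual groups $H^j_Z(S)$ and $H^j(S,Z)$.

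(b) Pure objects are semisimple. For $S$ smooth and projective, $K(S)\simeq\bigoplus_jH^j(S)[-j]$.

(c) There is a cycle map $cl:\mathrm{CH}^p(S)_{\mathbb Q}\to\mathrm{Hom}(\mathbb Q,K(S)(p)[2p])$, compatible with pull-back and proper direct image. Hence, for $T,S$ smooth and projective, a cycle $\Gamma\in\mathrm{CH}^{\dim T+c}(T\times S)_{\mathbb Q}$ defines
$$\Gamma_*=pr_{2*}\bigl(cl(\Gamma)\cup pr_1^*(\cdot)\bigr):K(T)(-c)[-2c]\to K(S).$$
This induces the usual map on cohomology. The graph of a morphism acts as its pull-back.

We also use a theorem of Deligne (the dual of [2, 8.2.5]). If $D$ is a divisor on a smooth projective variety $Y$ and $\widetilde D\to D$ is a resolution, the Gysin morphism
$$H^{j-2}(\widetilde D)(-1)\to \mathrm{Gr}^W_jH^j_D(Y)\quad\text{is surjective.}\tag{1.1.1}$$

**1.2. Negligible classes.** A *class* on a smooth variety $S$ is a morphism $\xi:A\to K(S)$ in $D^b\mathcal M$. We call it *negligible* if its restriction to some dense open subvariety is zero. For fixed $A$, the negligible classes form a subgroup.

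Let $f:S_1\to S$ be a dominant morphism of smooth irreducible varieties. Then $\xi$ is negligible if and only if $f^*\xi$ is. Indeed, suppose $f^*\xi$ vanishes on a dense open subvariety of $S_1$. That subvariety contains a locally closed subvariety which is finite étale over a dense open $S'\subset S$, and taking the trace gives $\xi|_{S'}=0$. The other implication is clear.

**1.3. Lemma.** *Let $\Gamma$ be as in (1.1c), and let $\eta:A\to K(T)(-c)[-2c]$ be a morphism. Then $\Gamma_*\eta$ is negligible in each of the following cases:*

(i) *$c>0$;*

(ii) *$c=0$ and $\eta$ is negligible.*

*In particular, pull-back by any morphism of smooth projective varieties preserves negligible classes.*

*Proof.* In case (i) put $Z=T$. In case (ii) take a nowhere dense closed $Z\subset T$ outside which $\eta$ vanishes, and move $\Gamma$ so that it meets $Z\times S$ properly, using Chow's moving lemma [8]. In both cases $|\Gamma|\cap(Z\times S)$ has dimension $<\dim S$. Let $S'$ be the complement of its image in $S$. On $T\times S'$ the classes $cl(\Gamma)$ and $pr_1^*\eta$ have disjoint supports, so their cup product is zero. Hence $(\Gamma_*\eta)|_{S'}=0$. ∎

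**1.4. Filtration on Chow groups.** Fix a decomposition of $K(X)$ as in (1.1b). Let $H_j$ be the dual of $H^{2p-j}(X)(p)$, which is pure of weight $j$. For $S$ smooth, the Künneth isomorphism gives
$$\mathrm{Hom}\bigl(\mathbb Q,K(X\times S)(p)[2p]\bigr)=\bigoplus_j\mathrm{Hom}\bigl(H_j[-j],K(S)\bigr).$$
The $r$-th step of the Leray filtration is the sum of the terms with $j\ge r$. For $\zeta\in\mathrm{CH}^p(X\times S)_{\mathbb Q}$, let
$$c_j(\zeta):H_j[-j]\to K(S)$$
be the components of $cl(\zeta)$. They commute with pull-back in $S$.

Every $z\in\mathrm{CH}^p(X_{\mathbb C})_{\mathbb Q}$ has a *spread*. This consists of a smooth irreducible $S$, a $\bar k$-embedding $\bar k(S)\to\mathbb C$, and a cycle $\zeta$ on $X\times S$ whose generic fiber gives $z$. By definition, $z\in F^r_{\mathcal M}$ if $cl(\zeta)$ lies in the $r$-th step of the Leray filtration for some spread. Two spreads of $z$ become equal after dominant pull-back to a third. So (1.2) shows that, for *any* spread,
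$$z\in F^r_{\mathcal M}\iff c_j(\zeta)\text{ is negligible for all }j<r.\tag{1.4.1}$$

## 2. Proof of Theorem (0.2)

**2.1. Choice of a hyperplane section.** Let $Y$ be a smooth connected projective variety of dimension $r\ge1$. Take a very ample line bundle $L$ with
$$h^0(\Omega^r_Y\otimes L)>h^0(\Omega_Y^r)+h^0(\Omega_Y^{r-1}).\tag{2.1.1}$$
Enlarge $k$ so that $Y$ and $L$ are defined over it, and put $G=\mathrm{Gal}(\bar k/k)$. Write $T_t$ for the divisor given by $t\in|L|$, and let $U\subset|L|$ be the open $k$-subvariety where $T_t$ is smooth.

The groups $H^r(Y,T_t;\mathbb Q_l)$ form a smooth $l$-adic sheaf on $U$. Its arithmetic monodromy group $\Pi$ is a compact $l$-adic Lie group, so its Frattini subgroup $\Phi$ is open [14, 10.6]. Apply Hilbert's irreducibility theorem to the covering of $U$ with group $\Pi/\Phi$. We get $x\in U(k)$ such that the homomorphism $G\to\Pi$ defined by $x$ is surjective modulo $\Phi$, and hence surjective.

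Put $T=T_x$, $E=H^r(Y,T)$ and $\pi=\pi_1(U(\mathbb C),x)$. The monodromy action of $\pi$ on $E_{\mathbb Q}\otimes\mathbb Q_l$ factors through $\Pi$. Therefore:

(2.1.2) *If the $\mathbb Q_l$-span of a subspace of $E_{\mathbb Q}$ is stable under $G$ (resp. an open subgroup of $G$), the subspace is stable under $\pi$ (resp. a subgroup of finite index in $\pi$).*

The natural map $E_{\mathbb Q}\to H^r(Y,\mathbb Q)$ is $\pi$-equivariant, with trivial action on the target.

**2.2. Lemma.** (i) *For any divisor $Z\subset T$ defined over $k$, the composite $H_Z^{r-1}(T)\to H^{r-1}(T)\to E$ is zero.*

(ii) *There is a divisor $D\subset Y$ such that the composite $E_{\mathbb Q}^{\pi}\to H^r(Y,\mathbb Q)\to H^r(Y\setminus D,\mathbb Q)$ is zero.*

*Proof.* (i) We may assume $r\ge2$, since otherwise $Z$ is empty. The image $I$ of the composite lies in
$$V=H^{r-1}(T)/H^{r-1}(Y)\subset E.$$
Now $V_{\mathbb Q}$ is isomorphic to the vanishing cohomology of $T$, which is an irreducible $\pi$-module by Lefschetz theory [16, 2.27 and 3.27]. As $Z$ is defined over $k$, (2.1.2) shows that $I_{\mathbb Q}$ is $\pi$-stable. So it suffices to show $I\ne V$. By (1.1.1), $I$ has no component of Hodge type $(r-1,0)$. But $V$ has one, since (2.1.1) and the residue sequence
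$$0\to\Omega_Y^r\to\Omega_Y^r\otimes L\to\Omega_T^{r-1}\to0$$
give $h^0(\Omega^{r-1}_T)>h^0(\Omega_Y^{r-1})$.

(ii) Take a line $\ell\subset|L|$ through $x$, and an affine open neighborhood $C$ of $x$ in $\ell\cap U$. Put
$$\mathcal T=\{(y,t)\in Y\times C:y\in T_t\},\qquad D=\bigcup_{t\in\ell\setminus C}T_t.$$
The projection $\mathcal T\to Y$ is an isomorphism over $Y\setminus D$.

Let $\alpha\in H^r(Y,\mathbb Q)$ be the image of $e\in E^\pi_{\mathbb Q}$. The pair $(Y\times C,\mathcal T)$ is topologically locally trivial over $C$, and $C$ has the homotopy type of a graph. So $e$ extends to an element of $H^r(Y\times C,\mathcal T;\mathbb Q)$. The image of this element in
$$H^r(Y\times C)=H^r(Y)\oplus\bigl(H^{r-1}(Y)\otimes H^1(C)\bigr)$$
has the form $(\alpha,\beta)$ and vanishes on $\mathcal T$. Since $C$ is rational, the two summands are pure of different weights $r$ and $r+1$. The kernel of restriction to $\mathcal T$ is a mixed Hodge substructure, so it is the sum of its intersections with the summands. Hence $(\alpha,0)$ vanishes on $\mathcal T$, and $\alpha$ vanishes on $Y\setminus D$. ∎

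**2.3. Proposition.** *Let $T\subset Y$ be as in (2.1), and let $H\in\mathcal M$ be simple of weight $r$. Suppose there is a class $\xi:H[-r]\to K(Y)$ such that $\xi|_T$ is negligible and $u=H^r(\xi):H\to H^r(Y)$ is nonzero. Then $r\ge2$, and $H$ embeds in $H^{r-2}(B)(-1)$ for some smooth projective variety $B$ of dimension $r-2$.*

*Proof.* Choose a divisor $Z\subset T$ such that $\xi$ vanishes on $T'=T\setminus Z$. Adding its conjugates, we may assume $Z$ is defined over $k$. Let $D$ be as in (2.2ii). We claim:

(2.3.1) *$H$ is a subquotient of $H^r_Z(T)$ or of $H^r_D(Y)$.*

Since $\xi|_{T'}=0$, the class $\xi$ lifts to the shifted cone $K(Y,T')$ of $K(Y)\to K(T')$. Hence $u$ lifts to a morphism $v:H\to H^r(Y,T')$. The octahedral axiom for $K(Y)\to K(T)\to K(T')$ gives an exact sequence
$$H^{r-1}_Z(T)\to E\to H^r(Y,T')\to H^r_Z(T),$$
whose first arrow is zero by (2.2i). If $v$ has nonzero image in $H^r_Z(T)$, then (2.3.1) holds because $H$ is simple.

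Otherwise $v$ is a morphism $H\to E$ in $\mathcal M$. By (2.1.2), $v(H_{\mathbb Q})$ is stable under a subgroup $\pi'\subset\pi$ of finite index. As $u$ is injective, $v(H_{\mathbb Q})$ injects into $H^r(Y,\mathbb Q)$, so $\pi'$ fixes it pointwise. Averaging over $\pi/\pi'$, we see that every element of $u(H_{\mathbb Q})$ comes from $E_{\mathbb Q}^\pi$. By (2.2ii), $u(H)$ lies in the image of $H^r_D(Y)$. This proves (2.3.1).

By (1.1.1) and semisimplicity, $H$ embeds in $H^{r-2}(\widetilde Z)(-1)$ or in $H^{r-2}(\widetilde D)(-1)$. In particular $r\ge2$. In the first case take $B=\widetilde Z$. In the second take for $B$ a smooth hyperplane section of $\widetilde D$, and apply the weak Lefschetz theorem. ∎

**2.4. Proposition.** *Assume the Hodge conjecture in codimension $r-1$ as in (0.2). Let $S$ be smooth, connected and projective of dimension $\ge r$. There is a smooth closed subvariety $i:T\to S$ of dimension $r-1$ with the following property. If $H$ is pure of weight $r$, and $\xi:H[-r]\to K(S)$ is a class with $i^*\xi$ negligible, then $\xi$ is negligible.*

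*Proof.* Cut $S$ by general hyperplanes to get a smooth connected $Y$ of dimension $r$, and choose $T\subset Y$ as in (2.1). By the weak Lefschetz theorem, $H^r(S)\to H^r(Y)$ is injective, and so is $i^*:H^j(S)\to H^j(T)$ for $j<r$. The cycles supplied below by the Hodge conjecture may be taken over $\bar k$, since specialization does not change their cohomology classes. By semisimplicity we may assume $H$ is simple.

We first reduce to the case $H^r(\xi)=0$. If $H^r(\xi)\ne0$, then (2.3) applies to $\xi|_Y$ and gives an embedding $e:H\to H^{r-2}(B)(-1)$ with $\dim B=r-2$. By semisimplicity, $H^r(\xi)=g\circ e$ for some $g:H^{r-2}(B)(-1)\to H^r(S)$. This $g$ is a Hodge class of degree $2r-2$ on $B\times S$, so it is induced by some $\Gamma'\in\mathrm{CH}^{r-1}(B\times S)_{\mathbb Q}$. By (1.1b), $e=H^r(\eta)$ for some $\eta:H[-r]\to K(B)(-1)[-2]$. Both $\Gamma'_*\eta$ and $i^*\Gamma'_*\eta$ are negligible by (1.3). Replacing $\xi$ with $\xi-\Gamma'_*\eta$, we obtain $H^r(\xi)=0$.

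Next choose left inverses $H^j(T)\to H^j(S)$ of $i^*$ for $j<r$, as morphisms of Hodge structures. Together they form a Hodge class of degree $2r-2$ on $T\times S$, so they are induced by some $\Gamma\in\mathrm{CH}^{r-1}(T\times S)_{\mathbb Q}$. Then
$$\phi=\mathrm{id}-\Gamma_*i^*:K(S)\to K(S)$$
is zero on $H^j(S)$ for $j<r$. Consider the truncation triangles
$$\tau_{\le j-1}K(S)\to\tau_{\le j}K(S)\to H^j(S)[-j]\xrightarrow{+1}.$$
The class $\xi$ factors through $\tau_{\le r}K(S)$, and hence through $\tau_{\le r-1}K(S)$ because $H^r(\xi)=0$. For $j<r$, the endomorphism $\tau_{\le j}\phi$ of $\tau_{\le j}K(S)$ factors through $\tau_{\le j-1}K(S)$ because $H^j(\phi)=0$. Since $\tau_{\le-1}K(S)=0$, we get $\phi^r\xi=0$. Therefore
$$\xi=(\mathrm{id}-\phi^r)\xi=(\mathrm{id}+\phi+\dots+\phi^{r-1})\,\Gamma_*(i^*\xi).$$
By (1.3), $\Gamma_*$, $i^*$ and hence $\phi$ preserve negligible classes. So $\xi$ is negligible. ∎

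**2.5. Proof of (0.2).** Take $z\in F^r_{\mathcal M}\mathrm{CH}^p(X_{\mathbb C})_{\mathbb Q}$ not in $F^{r+1}_{\mathcal M}$, and a spread $\zeta$ on $X\times S$. Enlarging the field of definition, we may assume $\dim S\ge r$. Taking a smooth compactification and the closure of $\zeta$, we may assume $S$ is projective. By (1.4.1), $c_j(\zeta)$ is negligible for $j<r$, and $c_r(\zeta)$ is not.

Choose $i:T\to S$ as in (2.4), and put $\zeta_T=(\mathrm{id}\times i)^*\zeta$. Then $c_j(\zeta_T)=i^*c_j(\zeta)$ is negligible for $j<r$ by (1.3), and is not negligible for $j=r$ by (2.4). Replace $T$ with a connected component on which $c_r(\zeta_T)$ is not negligible, and choose a $\bar k$-embedding $\bar k(T)\to\mathbb C$. By (1.4.1), the generic fiber of $\zeta_T$ gives an element of $F^r_{\mathcal M}$ which is not in $F^{r+1}_{\mathcal M}$. It is defined over $\bar k(T)$, which has transcendence degree $r-1$. ∎

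**2.6. Remarks.** (i) The subvariety $T$ depends only on $S$ and $r$. For $r\ge2$ it is connected, and under the hypotheses of (0.2) the proof gives injections
$$\mathrm{Gr}^r_{F_{\mathcal M}}\mathrm{CH}^p(X_{\bar k(S)})_{\mathbb Q}\to\mathrm{Gr}^r_{F_{\mathcal M}}\mathrm{CH}^p(X_{\bar k(T)})_{\mathbb Q}$$
for all $X$ and $p$ simultaneously.

(ii) The Galois action enters only through (2.1.2). The Hodge conjecture is used only to produce the two cycles $\Gamma'$ and $\Gamma$ in (2.4).

(iii) The use of Terasoma's argument for this problem comes from [3], whose authors learned it from Bloch and Nori. The reduction to $\dim Y=r$ and the dimension count in (1.3i) occur in [11, 2.4]. Lemma (2.2ii) is a weak form of the classical fact that primitive cohomology is detected by a pencil of hyperplane sections, see [7], [12]. The action of correspondences modulo classes supported on divisors goes back to Bloch [1], and underlies the theory of birational motives [6]. The iteration of $\phi$ is the familiar nilpotence argument for homologically trivial correspondences, cf. [5].

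## References

[1] S. Bloch, Lectures on algebraic cycles, Duke Univ. Math. Series 4, Durham, 1980.

[2] P. Deligne, Théorie de Hodge III, Publ. Math. IHES 44 (1974), 5–77.

[3] M. Green, P. Griffiths and K. H. Paranjape, Cycles over fields of transcendence degree 1, Michigan Math. J. 52 (2004), 181–187.

[4] U. Jannsen, Mixed motives and algebraic $K$-theory, Lect. Notes in Math. 1400, Springer, 1990.

[5] U. Jannsen, Motivic sheaves and filtrations on Chow groups, Proc. Symp. Pure Math. 55 (1994), Part 1, 245–302.

[6] B. Kahn and R. Sujatha, Birational motives, I: pure birational motives, Ann. K-Theory 1 (2016), 379–440.

[7] N. Katz, Étude cohomologique des pinceaux de Lefschetz, SGA 7 II, Exposé XVIII, Lect. Notes in Math. 340, Springer, 1973.

[8] J. Roberts, Chow's moving lemma, in Algebraic Geometry, Oslo 1970, Wolters-Noordhoff, 1972, 89–96.

[9] M. Saito, Hodge conjecture and mixed motives, I, Proc. Symp. Pure Math. 53 (1991), 283–303; II, Lect. Notes in Math. 1479, Springer, 1991, 196–215.

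[10] M. Saito, Arithmetic mixed sheaves, Invent. Math. 144 (2001), 533–569.

[11] M. Saito, Filtrations on Chow groups and transcendence degree, Publ. RIMS 40 (2004), 933–948 (numbering as in arXiv:math/0212057).

[12] C. Schnell, Primitive cohomology and the tube mapping, Math. Z. 268 (2011), 1069–1089.

[13] C. Schoen, Zero cycles modulo rational equivalence for some varieties over fields of transcendence degree one, Proc. Symp. Pure Math. 46 (1987), Part 2, 463–473.

[14] J.-P. Serre, Lectures on the Mordell–Weil theorem, Vieweg, 1989.

[15] T. Terasoma, Complete intersections with middle Picard number 1 defined over $\mathbb Q$, Math. Z. 189 (1985), 289–296.

[16] C. Voisin, Hodge theory and complex algebraic geometry II, Cambridge Univ. Press, 2003.
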